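\documentclass[11pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=6ex}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{{\mathbb{R}^n}}
\newcommand{\RG}{(\rn,\gamma_n)}
\newcommand{\lgn}{\mathcal L}
\newcommand{\Wlgn}{W_{\lgn}}
\newcommand{\Mpl}{\mathcal M_+}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dgn}{\dd\gamma_n}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\mv}{mv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the optimal Ornstein-Uhlenbeck embeddings]{A short proof of the optimal Sobolev embeddings\\ for the Ornstein-Uhlenbeck operator}
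\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the reduction principle of Cianchi, Musil and Pick for Sobolev inequalities involving the Ornstein-Uhlenbeck operator, and of their description of the optimal target and domain spaces.
All rearrangement-invariant norms and the whole extended domain of the operator are covered, with explicit constants independent of the dimension.
The key rearrangement estimate is obtained by applying the logarithmic Sobolev inequality to a truncation and summing over dyadic levels.
No use is made of the isoperimetric inequality, of the coarea formula, or of the existence and regularity theory for equations with integrable data.
\end{abstract}

\subjclass[2020]{46E35, 46E30, 28C20}

\maketitle

\section{Introduction}

Let $\gamma_n$ be the probability measure on $\rn$ with density $(2\pi)^{-n/2}e^{-|x|^2/2}$, and let $\lgn=\Delta-x\cdot\nabla$ be the Ornstein-Uhlenbeck operator.
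This note is about the inequality
\begin{equation}\label{E:sobolev}
	\|u-\med(u)\|_{Y\RG}\le c\|\lgn u\|_{X\RG},
\end{equation}
in which $X\RG$ and $Y\RG$ are rearrangement-invariant spaces and $\med(u)$ is the median of $u$.

Gaussian Sobolev inequalities go back to the logarithmic Sobolev inequality of Gross \cite{Gro}.
Estimates for negative powers of $-\lgn$ in Lebesgue and Zygmund spaces have long been derived from that inequality, or from hypercontractivity; see \cite{Fei,BM}, and \cite{QR} for a recent contribution.
The problem for arbitrary rearrangement-invariant spaces was solved by Cianchi, Musil and Pick \cite{CMP}.
Their reduction principle \cite[Theorem~4.1]{CMP} says that \eqref{E:sobolev} holds exactly when the operator
\begin{equation}\label{E:S}
	Sg(s)=\frac{1}{s\ell(s)}\int_0^s g(r)\dd r+\int_s^1\frac{g(r)}{r\ell(r)}\dd r,
	\qquad\text{where }\ \ell(s)=1+\log\frac1s,
\end{equation}
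is bounded from $X(0,1)$ into $Y(0,1)$.
From it they obtain the optimal target and domain in \eqref{E:sobolev} \cite[Theorems~4.3 and~4.5]{CMP}.

Their proof is the only one we are aware of.
It starts with a rearrangement estimate for weak solutions in the tradition of Talenti \cite{Tal}, adapted from \cite{BBMP}.
This rests on the Gaussian isoperimetric inequality, the coarea formula and differential inequalities for distribution functions.
The estimate is then extended to functions $u$ for which $\lgn u$ is merely integrable.
The extension uses a regularity theorem for generalized solutions, proved by compactness, the continuity of rearrangements of Sobolev functions, and a lemma on convergence of medians.
Finally, the operator $S$ is reached through asymptotic formulas for the isoperimetric function.

Our aim is to prove the three theorems just quoted without any of these tools.
Let $v$ be the part of $u$ lying between two levels.
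On testing the equation with $v$, the logarithmic Sobolev inequality becomes
\begin{equation}\label{E:idea}
	\Ent(v^2)\le-2\int_\rn v\,\lgn u\dgn,
\end{equation}
where $\Ent$ denotes entropy.
No gradient appears in \eqref{E:idea}, and $v$ is bounded.
Hence this inequality extends to integrable data by dominated convergence, before any median or rearrangement is introduced.
If the two levels cut off sets of measure $s$ and $s/2$, then \eqref{E:idea} bounds their distance by a multiple of $\frac1{s\ell(s)}\int_0^s(\lgn u)^*$.
The sum of these bounds over dyadic values of $s$ is controlled by the operator $S$.
The logarithmic Sobolev inequality has a well-known proof of a few lines, due to Bakry and \'Emery \cite{BE}, which we include.
Thus only textbook facts on rearrangements, Sobolev functions and Mehler's formula are taken for granted.

The individual devices are not new.
Truncations as test functions are classical \cite{Sta}, and so is the truncation method of Maz'ya for Sobolev inequalities \cite{Maz,BCLS}.
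Cutting a function at values of its own rearrangement is the idea behind the symmetrization by truncation of Mart\'in and Milman \cite{MM}, whose second-order estimates are expressed through the isoperimetric profile.
Our lower bound for the entropy is the usual step from a logarithmic Sobolev inequality to a measure-capacity inequality; see \cite{BCR}.
The closest precedent for avoiding isoperimetry is the work of Cianchi and Maz'ya \cite{CM}, where solutions to Euclidean Neumann problems are estimated via isocapacitary inequalities.
For the necessity part we keep the trial functions of \cite{CMP}, and estimate them by Jensen's inequality.
The passage from the reduction principle to the optimal spaces is the standard one, also followed in \cite{CMP}.

Section~\ref{S:spaces} fixes the notation.
Section~\ref{S:key} contains the pointwise estimate of $u$ by $S(\lgn u)^*$ and its converse.
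The embedding theorems are stated and deduced in Section~\ref{S:main}.

\section{Function spaces}\label{S:spaces}

The facts recalled without proof in the first two paragraphs can be found in \cite[Chapters~1 and~2]{BS}.

\subsection*{Rearrangements and medians}
Let $(\mathcal R,\nu)$ be either $\RG$ or $(0,1)$ with the Lebesgue measure.
The \emph{decreasing rearrangement} of a measurable function $\phi$ is
\[
	\phi^*(s)=\inf\{t\ge0:\nu(\{|\phi|>t\})\le s\}\quad\text{for $s\in(0,1)$.}
\]
If $\phi$ is finite a.e., then $\phi^*$ is finite and
\begin{equation}\label{E:levels}
	\nu(\{|\phi|>\phi^*(s)\})\le s\le\nu(\{|\phi|\ge\phi^*(s)\}).
\end{equation}
If $0\le\phi_k\uparrow\phi$ a.e., then $\phi_k^*\uparrow\phi^*$.
For measurable sets $E$ and for $s\in(0,1)$,
\begin{equation}\label{E:HL}
	\int_E|\phi|\dd\nu\le\int_0^{\nu(E)}\phi^*\dd r
	\quad\text{and}\quad
	\int_0^s(\phi+\psi)^*\dd r\le\int_0^s\phi^*\dd r+\int_0^s\psi^*\dd r.
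\end{equation}
The \emph{median} of an a.e.\ finite function $\phi$ is $\med(\phi)=\inf\{t\in\R:\nu(\{\phi>t\})\le\frac12\}$.
Each of the sets $\{\phi>\med(\phi)\}$ and $\{\phi<\med(\phi)\}$ has measure at most $\frac12$.
We write $\phi_\pm=\max\{\pm\phi,0\}$ and $\phi_\pm^*=(\phi_\pm)^*$.

\subsection*{Rearrangement-invariant spaces}
Let $\Mpl(0,1)$ be the set of measurable functions from $(0,1)$ into $[0,\infty]$.
A functional $\|\cdot\|_{X(0,1)}\colon\Mpl(0,1)\to[0,\infty]$ is a \emph{rearrangement-invariant function norm} if:
\begin{enumerate}[label={\rm(P\arabic*)},leftmargin=8ex]
\item it is positively homogeneous and subadditive, and vanishes exactly when $g=0$ a.e.;
\item $g\le h$ a.e.\ implies $\|g\|_{X(0,1)}\le\|h\|_{X(0,1)}$;
\item $g_k\uparrow g$ a.e.\ implies $\|g_k\|_{X(0,1)}\uparrow\|g\|_{X(0,1)}$;
\item $\|1\|_{X(0,1)}<\infty$;
\item $\int_0^1g\dd s\le c\|g\|_{X(0,1)}$, with $c$ independent of $g$;
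\item $\|g\|_{X(0,1)}=\|g^*\|_{X(0,1)}$.
\end{enumerate}
The space $X(\mathcal R,\nu)$ consists of the functions $\phi$ for which $\|\phi\|_{X(\mathcal R,\nu)}=\|\phi^*\|_{X(0,1)}$ is finite.
The \emph{associate norm}
\[
	\|g\|_{X'(0,1)}=\sup\biggl\{\int_0^1gh\dd s: h\in\Mpl(0,1),\ \|h\|_{X(0,1)}\le1\biggr\}
\]
is again a rearrangement-invariant function norm, and $X''=X$ with equal norms.
An arrow between spaces denotes a continuous embedding.
One has $X(0,1)\to Y(0,1)$ if and only if $Y'(0,1)\to X'(0,1)$.

We work with medians, but the mean value $\mv(u)=\int_\rn u\dgn$ could be used in \eqref{E:sobolev} as well.
Indeed, $|\mv(w)|\le\|w\|_{L^1}$, $|\med(w)|\le2\|w\|_{L^1}$ and $\|w\|_{L^1}\|1\|_Y\le\|w\|_Y$.
The choices $w=u-\med(u)$ and $w=u-\mv(u)$ show that the norms in $Y\RG$ of these two functions differ by a factor of at most $3$.

\subsection*{The operator $S$}
Set $\omega(s)=1/(s\ell(s))$ for $s\in(0,1]$.
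Then $\omega(1)=1$ and
\begin{equation}\label{E:omega}
	0\le-\omega'(s)=\frac{\log(1/s)}{s^2\ell(s)^2}\le\frac1{s^2\ell(s)}.
\end{equation}
By \eqref{E:S} and Fubini's theorem, for $g\in\Mpl(0,1)$ and $s\in(0,1)$,
\begin{equation}\label{E:kernel}
	Sg(s)=\int_0^1g(r)\,\omega(\max\{r,s\})\dd r
	=\int_0^1g(r)\dd r+\int_s^1\bigl(-\omega'(r)\bigr)\int_0^rg(\varrho)\dd\varrho\dd r.
\end{equation}
The last expression and \eqref{E:HL} give
\begin{equation}\label{E:S-props}
	\int_0^1g\dd r\le Sg\le Sg^*
	\quad\text{and}\quad
	S(g+h)^*\le Sg^*+Sh^*,
\end{equation}
where $Sg^*$ stands for $S(g^*)$.
We write $S\colon X(0,1)\to Y(0,1)$ if $\|Sg\|_{Y(0,1)}\le c\|g\|_{X(0,1)}$ for some $c$ and all $g\in\Mpl(0,1)$.
Since the kernel in \eqref{E:kernel} is symmetric,
\begin{equation}\label{E:dual}
	S\colon X(0,1)\to Y(0,1)\quad\text{if and only if}\quad S\colon Y'(0,1)\to X'(0,1).
\end{equation}

\section{The extended domain and pointwise estimates}\label{S:key}

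We adopt the definitions of \cite[Section~3]{CMP}.
The space $W^{1,2}\RG$ consists of the weakly differentiable functions $u$ with $u,|\nabla u|\in L^2\RG$; it contains $C_c^\infty(\rn)$ as a dense subspace.
We write $u\in\Wlgn L^2\RG$ and $\lgn u=f$ if $u\in W^{1,2}\RG$, $f\in L^2\RG$ and
\begin{equation}\label{E:weak}
	\int_\rn\nabla u\cdot\nabla v\dgn=-\int_\rn fv\dgn
	\quad\text{for every $v\in W^{1,2}\RG$.}
\end{equation}
A function $u\in L^1\RG$ belongs to the \emph{extended domain} $D(\lgn)$, and $\lgn u=f$, if there are functions $u_k\in\Wlgn L^2\RG$ such that
\begin{equation}\label{E:approx}
	u_k\to u\ \text{ a.e.}
	\quad\text{and}\quad
	f_k=\lgn u_k\to f\ \text{ in $L^1\RG$.}
\end{equation}
The function $f$ necessarily has mean value zero, and it is determined by $u$.\footnote{By linearity, let $u=0$. Testing the equation for $u_k$ with $\max\{-1,\min\{u_k,1\}\}$ shows that $\int_{\{|u_k|<1\}}|\nabla u_k|^2\dgn\to0$. Testing it with $\phi\,(1-|u_k|)_+$ then gives $\int_\rn f\phi\dgn=0$ for every $\phi\in C_c^\infty(\rn)$.}

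The following estimate is the core of the paper.

\begin{theorem}[Rearrangement estimate]\label{T:upper}
If $u\in D(\lgn)$, then
\begin{equation}\label{E:upper}
	(u-\med(u))_\pm^*(s)\le70\,S(\lgn u)^*(s)\quad\text{for $s\in(0,1)$.}
\end{equation}
\end{theorem}

Functions of one variable provide a bound in the opposite direction.

\begin{proposition}[Converse estimate]\label{P:lower}
Let $g\colon(0,1)\to[0,\infty)$ be bounded and non-increasing.
Then there exists $u\in\Wlgn L^2\RG$ such that $\med(u)=0$, $(\lgn u)^*=g^*$ and
\begin{equation}\label{E:lower}
	Sg(s)\le4u^*(s)+2u^*(1-s)\quad\text{for $s\in(0,1)$.}
\end{equation}
\end{proposition}

We first recall the inequality of Gross \cite{Gro}, with the proof of \cite{BE}.
The entropy of a nonnegative function $F\in L^1\RG$ is
\[
	\Ent(F)=\int_\rn F\log F\dgn-\mv(F)\log\mv(F),
\]
where $0\log0=0$.

\begin{lemma}[Logarithmic Sobolev inequality]\label{L:gross}
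If $v\in W^{1,2}\RG$, then
\[
	\Ent(v^2)\le2\int_\rn|\nabla v|^2\dgn.
\]
\end{lemma}

\begin{proof}
By density and Fatou's lemma, we may assume that $v\in C_c^\infty(\rn)$.
Mehler's formula $P_tF(x)=\int_\rn F(e^{-t}x+\sqrt{1-e^{-2t}}\,y)\dgn(y)$ defines operators which preserve mean values.
Let $\varepsilon>0$ and $F_t=P_t(v^2+\varepsilon)$.
Then $F_t\ge\varepsilon$, the functions $F_t$ and their space derivatives are bounded, $\partial_tF_t=\lgn F_t$, and $F_t\to\mv(v^2+\varepsilon)$ pointwise as $t\to\infty$.
Since $\nabla F_t=2e^{-t}P_t(v\nabla v)$, the Cauchy--Schwarz inequality gives $|\nabla F_t|^2\le4e^{-2t}F_t\,P_t(|\nabla v|^2)$.
Hence, integrating by parts,
\begin{align*}
	\Ent(v^2+\varepsilon)
	&=-\int_0^\infty\frac{\mathrm d}{\mathrm dt}\int_\rn F_t\log F_t\dgn\dd t
	=\int_0^\infty\!\!\int_\rn\frac{|\nabla F_t|^2}{F_t}\dgn\dd t\\
	&\le\int_0^\infty4e^{-2t}\dd t\int_\rn|\nabla v|^2\dgn
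	=2\int_\rn|\nabla v|^2\dgn.
\end{align*}
Now let $\varepsilon\to0^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:upper}]
Set $f=\lgn u$.
On replacing $u$ with $\pm(u-\med(u))$, it suffices to show that $u_+^*\le70\,Sf^*$ whenever $\gamma_n(\{u>0\})\le\frac12$.
Under this assumption, $u_+^*=0$ on $[\frac12,1)$.

\emph{Step 1.}
Let $a\ge0$, $h>0$ and $v=\min\{(u-a)_+,h\}$.
Take $u_k$ and $f_k$ as in \eqref{E:approx}, and set $v_k=\min\{(u_k-a)_+,h\}$.
Then $v_k\in W^{1,2}\RG$ and $|\nabla v_k|^2=\nabla u_k\cdot\nabla v_k$ a.e.
Lemma~\ref{L:gross} and \eqref{E:weak} yield $\Ent(v_k^2)\le-2\int_\rn f_kv_k\dgn$.
Since $0\le v_k\le h$, $v_k\to v$ a.e.\ and $f_k\to f$ in $L^1\RG$, dominated convergence gives
\begin{equation}\label{E:entropy}
	\Ent(v^2)\le-2\int_\rn fv\dgn\le2h\int_{\{u>a\}}|f|\dgn.
\end{equation}

\emph{Step 2.}
We claim that
\begin{equation}\label{E:step}
	u_+^*(s/2)-u_+^*(s)\le10\,\omega(s)\int_0^sf^*(r)\dd r
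	\quad\text{for $s\in(0,\tfrac12]$.}
\end{equation}
Choose $a=u_+^*(s)$ and $h=u_+^*(s/2)-u_+^*(s)$ in Step~1; if $h=0$ there is nothing to prove.
By \eqref{E:levels}, the set $E=\{u>a\}$, outside which $v$ vanishes, has measure at most $s$, whereas $v=h$ on a set of measure at least $s/2$.
Jensen's inequality on $E$, for the convex function $t\log t$, shows that
\[
	\Ent(v^2)\ge\log\Bigl(\frac1{\gamma_n(E)}\Bigr)\int_\rn v^2\dgn\ge\frac{sh^2}2\log\frac1s.
\]
On the other hand, $\Ent(v^2)\le2h\int_0^sf^*\dd r$, by \eqref{E:entropy} and \eqref{E:HL}.
Thus $h\le\frac4{s\log(1/s)}\int_0^sf^*\dd r$.
As $\log(1/s)\ge\log2>\frac23$, we have $\ell(s)\le\frac52\log(1/s)$, and \eqref{E:step} follows.

\emph{Step 3.}
If $r\in(0,\frac12]$, then
\[
	\frac{\omega(2r)}{\omega(r)}=\frac{\ell(2r)+\log2}{2\ell(2r)}\le\frac{1+\log2}2<\frac67.
\]
Since $\omega$ decreases, comparison with a geometric series gives
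\[
	\sum_{j\ge1:\ 2^{-j}\ge t}\omega(2^{-j})\le7\omega(t)\quad\text{for $t\in(0,1)$.}
\]
Given $s\in(0,\frac12]$, let $N\ge1$ be the integer with $2^{-N-1}<s\le2^{-N}$.
Add up \eqref{E:step} at the points $2^{-1},\dots,2^{-N}$.
As $u_+^*(\frac12)=0$, we obtain
\[
	u_+^*(s)\le u_+^*(2^{-N-1})
	\le10\sum_{j=1}^N\omega(2^{-j})\int_0^{2^{-j}}f^*(r)\dd r
	\le70\int_0^1f^*(r)\,\omega(\max\{r,s\})\dd r.
\]
The last integral is $Sf^*(s)$, by \eqref{E:kernel}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:lower}]
We may assume that $g$ does not vanish identically.
For $s\in[0,1]$ and $t\in\R$, set
\[
	G(s)=\int_0^sg\dd r,\quad
	p(t)=\sqrt{\tfrac2\pi}\,e^{-t^2/2},\quad
	\sigma(t)=\int_{|t|}^\infty p\dd\tau,\quad
	U(t)=\int_0^t\frac{G(\sigma(\tau))}{p(\tau)}\dd\tau,
\]
and let $u(x)=U(x_1)$.
The function $U$ is odd and strictly increasing, so that $\med(u)=0$.
It is Lipschitz continuous, because $g$ and $\sigma(t)/p(t)=\int_0^\infty e^{-|t|\tau-\tau^2/2}\dd\tau$ are bounded.
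The function $pU'=G\circ\sigma$ is Lipschitz continuous too, with derivative $-\sgn(t)g(\sigma(t))p(t)$ a.e.
An integration by parts gives \eqref{E:weak}, first for $v\in C_c^\infty(\rn)$ and then by density, with
\[
	f(x)=-\sgn(x_1)\,g(\sigma(x_1)).
\]
Since $\sigma(t)=\gamma_n(\{|x_1|>t\})$ for $t\ge0$, the function $\sigma(x_1)$ is uniformly distributed on $(0,1)$.
Hence $f^*=g^*$.
Moreover, $u^*(\sigma(t))=U(t)$ for $t>0$.
Define $J$ on $(0,1]$ by $J(\sigma(t))=p(t)$.
The substitution $r=\sigma(\tau)$ then yields
\begin{equation}\label{E:ustar}
	u^*(s)=\int_s^1\frac{G(r)}{J(r)^2}\dd r\quad\text{for $s\in(0,1)$.}
\end{equation}

Let $r=\sigma(t)$, with $t\ge0$.
The half-space $\{x_1>t\}$ has measure $r/2$, and the average of $x_1$ over it is $\lambda=J(r)/r$.
By Jensen's inequality,
\[
	e^{\lambda^2}\le\frac2r\int_{\{x_1>t\}}e^{\lambda x_1}\dgn\le\frac2r\,e^{\lambda^2/2}.
\]
Thus $\lambda^2\le2\log(2/r)\le2\ell(r)$, and \eqref{E:omega} gives $-\omega'(r)\le2/J(r)^2$.
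From \eqref{E:kernel} and \eqref{E:ustar} we infer that
\[
	Sg(s)\le G(1)+2u^*(s).
\]
Finally, $J\le1$, and $G(r)\ge rG(1)$ since $g$ is non-increasing.
Therefore \eqref{E:ustar} implies that $u^*(s)\ge\frac12(1-s)G(1)$.
Hence $G(1)\le2u^*(s)+2u^*(1-s)$, and \eqref{E:lower} follows.
\end{proof}

Unlike the estimate obtained from isoperimetry in \cite[Theorem~3.3]{CMP}, inequality \eqref{E:upper} does not have a sharp constant.
This is immaterial for the theorems below.

\section{Reduction principle and optimal spaces}\label{S:main}

Given rearrangement-invariant spaces $X\RG$ and $Y\RG$, we write
\begin{equation}\label{E:embedding}
	\Wlgn X\RG\to Y\RG
\end{equation}
if \eqref{E:sobolev} holds for some constant $c$ and all $u\in D(\lgn)$ with $\lgn u\in X\RG$.
The three theorems of this section are Theorems~4.1, 4.3 and~4.5 of \cite{CMP}, the first one with explicit constants.

\begin{theorem}[Reduction principle]\label{T:reduction}
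For any rearrangement-invariant spaces $X\RG$ and $Y\RG$, the following are equivalent.
\begin{enumerate}
\item There is a constant $c_1$ such that
\[
	\|u-\med(u)\|_{Y\RG}\le c_1\|\lgn u\|_{X\RG}
\]
for all $u\in D(\lgn)$ with $\lgn u\in X\RG$.
\item There is a constant $c_2$ such that
\[
	\biggl\|\frac1{s\ell(s)}\int_0^sg(r)\dd r+\int_s^1\frac{g(r)}{r\ell(r)}\dd r\biggr\|_{Y(0,1)}\le c_2\|g\|_{X(0,1)}
\]
for all nonnegative $g\in X(0,1)$.
\end{enumerate}
More precisely, {\rm(ii)} implies {\rm(i)} with $c_1=140c_2$, and {\rm(i)} implies {\rm(ii)} with $c_2=6c_1$.
\end{theorem}

Both optimal spaces come from one construction.
Set $\ell\ell(s)=1+\log\ell(s)$ for $s\in(0,1)$.

\begin{lemma}\label{L:norm}
If $\|\cdot\|_{Z(0,1)}$ is a rearrangement-invariant function norm and $\ell\ell\in Z(0,1)$, then
\[
	\|g\|_{Z^\lgn(0,1)}=\|Sg^*\|_{Z(0,1)}
\]
defines a rearrangement-invariant function norm.
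\end{lemma}

\begin{theorem}[Optimal target]\label{T:target}
Let $X\RG$ be a rearrangement-invariant space.
Embedding \eqref{E:embedding} holds for some rearrangement-invariant space $Y\RG$ if and only if $\ell\ell\in X'(0,1)$.
In that case there is a smallest such space, namely the space $X_\lgn\RG$ whose associate norm is
\[
	\|g\|_{X_\lgn'(0,1)}=\|Sg^*\|_{X'(0,1)}.
\]
\end{theorem}

\begin{theorem}[Optimal domain]\label{T:domain}
Let $Y\RG$ be a rearrangement-invariant space.
Embedding \eqref{E:embedding} holds for some rearrangement-invariant space $X\RG$ if and only if $\ell\ell\in Y(0,1)$.
In that case there is a largest such space, namely $Y^\lgn\RG$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:reduction}]
Assume (ii).
By Theorem~\ref{T:upper},
\[
	\|(u-\med(u))_\pm\|_{Y\RG}\le70\|S(\lgn u)^*\|_{Y(0,1)}\le70c_2\|\lgn u\|_{X\RG},
\]
and the triangle inequality gives (i).

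Assume (i), and let $g\in X(0,1)$ be nonnegative.
For $k\in\mathbb N$, let $u_k$ be the function associated with $g_k=\min\{g^*,k\}$ by Proposition~\ref{P:lower}.
The reflection $s\mapsto1-s$ preserves the norm of $Y(0,1)$, whence
\[
	\|Sg_k\|_{Y(0,1)}\le6\|u_k\|_{Y\RG}\le6c_1\|g_k\|_{X(0,1)}\le6c_1\|g\|_{X(0,1)}.
\]
Since $Sg_k\uparrow Sg^*$, and $Sg\le Sg^*$ by \eqref{E:S-props}, assertion (ii) follows from (P2) and (P3).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:norm}]
Homogeneity, (P2) and (P6) are clear, and (P3) holds by monotone convergence.
By \eqref{E:S-props}, the functional is subadditive and is bounded below by $\|1\|_{Z(0,1)}\int_0^1g\dd r$.
This gives (P1) and (P5).
Finally, $S1=1/\ell+\log\ell$ and $S1\ge1$, so that
\begin{equation}\label{E:S1}
	S1\le\ell\ell\le2\,S1.
\end{equation}
Hence (P4) holds.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:target} and~\ref{T:domain}]
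By Theorem~\ref{T:reduction}, embedding \eqref{E:embedding} is equivalent to $S\colon X(0,1)\to Y(0,1)$.
The latter property holds if and only if
\begin{equation}\label{E:criterion}
	\ell\ell\in Y(0,1)\quad\text{and}\quad X(0,1)\to Y^\lgn(0,1).
\end{equation}
Indeed, if $S$ is bounded, then the first condition follows on applying $S$ to the constant $1$ and using \eqref{E:S1}, and the second on applying $S$ to $g^*$.
The converse is a consequence of the inequality $Sg\le Sg^*$.
This proves Theorem~\ref{T:domain}.

By \eqref{E:dual}, we may instead apply criterion \eqref{E:criterion} to the pair $(Y',X')$.
Thus \eqref{E:embedding} holds if and only if $\ell\ell\in X'(0,1)$ and $Y'(0,1)\to(X')^\lgn(0,1)$.
Since $X_\lgn$ is the associate space of $(X')^\lgn$, the last embedding is equivalent to $X_\lgn(0,1)\to Y(0,1)$.
This proves Theorem~\ref{T:target}.
\end{proof}

\end{document}
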